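# A Short Proof of the Power-Scaling Laws for Very Large Multiuser MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several single-antenna terminals send data to a base station, which separates them by linear processing over $M$ antennas. Ngo, Larsson and Marzetta showed that each terminal keeps a positive limiting rate when its power falls as $1/M$ with perfect channel state information, or as $1/\sqrt M$ with pilot-based estimates. We derive both laws, for maximum-ratio, zero-forcing and minimum mean-square error receivers, from one inequality. Whatever the size of the array, the other $K-1$ terminals cost a given terminal at most $\log_2(1+(K-1)\rho)$ bits, where $\rho$ is the largest effective signal-to-noise ratio per antenna. In both regimes $\rho$ is of order $1/M$, so only the norm of a single vector remains to be studied. The proof uses no moment beyond the second, no asymptotic orthogonality and no random matrix theory.

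**Index Terms:** Energy efficiency, linear receivers, multiuser MIMO, power scaling.

## I. Introduction

In a multiuser multiple-input multiple-output (MU-MIMO) system, $K$ users share a time-frequency resource and a base station (BS) separates them with $M$ antennas. When $M$ is large, linear processing suffices for this task [2], and the array gain can be traded for lower transmit power. Ngo, Larsson and Marzetta quantified this trade in their main result [1, Props. 1 and 5]. The power may be scaled as $1/M$ with perfect channel state information (CSI), and as $1/\sqrt M$ with estimated CSI. The result covers maximum-ratio combining (MRC), zero-forcing (ZF) and minimum mean-square error (MMSE) receivers, under any i.i.d. fading with zero mean and unit variance.

Earlier derivations follow two routes. The first shows that the normalized Gram matrix of the channels becomes diagonal ("favorable propagation") and carries this limit through each receiver. In [1] this is written out for MRC and indicated for ZF and MMSE. In [3] and [4] it is done for MRC and ZF in extended models, with a limit of an inverse matrix for ZF. A complete proof on this route needs the limits of all the inner products, the continuity of each receiver in them, and an exchange of limit and expectation, which [1] leaves implicit. The second route takes limits in closed-form lower bounds [1], [5], [6]. It treats Rayleigh fading, and for ZF it uses an inverse Wishart moment.

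This paper removes the other users before taking any limit. Only a single-user limit is then needed, and it is the same for all receivers. The contributions are as follows.

- We bound the rate lost to multiuser interference by a quantity that involves neither $M$ nor the shape of the fading distribution. See Section III-A.
- We deduce both scaling laws, for all three receivers, under the hypotheses of [1]. The same proof allows $K$ to grow with $M$. See Sections III-B and III-C.
- We recover the closed-form MRC and ZF bounds of [1] without Wishart matrices. See Section III-D.

Several ingredients are borrowed. Bounding a rate gap by the logarithm of one plus a mean leakage is the method of Jindal [7, Thm. 1], who used it for the downlink with limited feedback. That MRC crosstalk drops below the noise at low power is observed in [1], whose appendix also computes the mean crosstalk for Rayleigh fading. The single-user rate appears as an intermediate limit in [3]. The projection form of ZF and the optimality of MMSE are standard [8]. Our contribution is to combine these into Proposition 1 and use it in place of favorable propagation. We do not revisit the multicell analysis, the energy tradeoff or the approximate MMSE formulas of [1].

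## II. System Model and Preliminaries

### A. Uplink Model

We use the model of [1]. The BS receives

$$
\mathbf y=\sqrt{p_{\rm u}}\sum_{i=1}^K \mathbf g_i x_i+\mathbf n,\qquad \mathbf g_i=\sqrt{\beta_i}\,\mathbf h_i\in\mathbb C^M .
$$

The symbols $x_i$ and the entries of the noise $\mathbf n$ have unit power, and the gains $\beta_i>0$ are fixed. The entries of $\mathbf h_1,\dots,\mathbf h_K$ are i.i.d. with zero mean and unit variance.

The BS holds estimates $\hat{\mathbf g}_i$ with error variance $e_i$ per entry. With perfect CSI, $\hat{\mathbf g}_i=\mathbf g_i$ and $e_i=0$. With imperfect CSI, the users send orthogonal pilots of length $\tau\ge K$ and energy $p_{\rm p}=\tau p_{\rm u}$, and the linear MMSE estimates are

$$
\hat{\mathbf g}_i=\frac{\sqrt{p_{\rm p}}\,\beta_i}{1+p_{\rm p}\beta_i}\Big(\mathbf w_i+\sqrt{p_{\rm p}\beta_i}\,\mathbf h_i\Big),\qquad e_i=\frac{\beta_i}{1+p_{\rm p}\beta_i}. \tag{1}
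$$

The entries of the $\mathbf w_i$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of the fading. In both cases the entries of $\hat{\mathbf g}_i$ have variance $\beta_i-e_i$. As $M$ varies, we take $\mathbf h_i$ and $\mathbf w_i$ to be the first $M$ terms of fixed infinite sequences. This does not affect any expectation.

### B. Rates and Linear Receivers

To treat both kinds of CSI together, put

$$
\omega=\frac{p_{\rm u}}{1+p_{\rm u}\sum_{j=1}^K e_j},\qquad \mathbf u_i=\sqrt\omega\,\hat{\mathbf g}_i,\qquad \rho_i=\omega(\beta_i-e_i).
$$

The vectors $\mathbf u_i$ are independent, and $\mathbb E\{\mathbf u_i\mathbf u_i^H\}=\rho_i\mathbf I$. Thus $\rho_i$ is the effective signal-to-noise ratio of user $i$ at one antenna.

With combining vector $\mathbf a$, the rate of user $k$ is

$$
R_k=\mathbb E\log_2(1+\gamma),\qquad 
\gamma=\frac{|\mathbf a^H\mathbf u_k|^2}{\|\mathbf a\|^2+\sum_{i\ne k}|\mathbf a^H\mathbf u_i|^2}, \tag{2}
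$$

where $\gamma=0$ if $\mathbf a=\mathbf 0$. Multiplying the numerator and denominator by $p_{\rm u}/\omega$ gives exactly the expressions $R_{{\rm P},k}$ and $R_{{\rm IP},k}$ of [1]. The scaling laws are statements about these expressions, so we take (2) as the definition of the rate.

Let $\mathbf P$ be the orthogonal projection onto the span of the $\mathbf u_i$ with $i\neq k$, and let $\mathbf C=\mathbf I+\sum_{i=1}^K\mathbf u_i\mathbf u_i^H$. Up to scalar factors, which do not change $\gamma$, the three receivers are

$$
\mathbf a^{\rm mrc}=\mathbf u_k,\qquad \mathbf a^{\rm zf}=(\mathbf I-\mathbf P)\mathbf u_k,\qquad \mathbf a^{\rm mmse}=\mathbf C^{-1}\mathbf u_k .
$$

For ZF, this is because the $k$th column of $\hat{\mathbf G}(\hat{\mathbf G}^H\hat{\mathbf G})^{-1}$, with $\hat{\mathbf G}=[\hat{\mathbf g}_1\cdots\hat{\mathbf g}_K]$, lies in the span of all the $\mathbf u_i$ and is orthogonal to those with $i\ne k$. We keep the projection form when that inverse does not exist.

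### C. Review of Elementary Facts

If $\mathbf Q$ is a random orthogonal projection independent of $\mathbf u_i$, then

$$
\mathbb E\{\|\mathbf Q\mathbf u_i\|^2\mid \mathbf Q\}=\operatorname{tr}\big(\mathbf Q\,\mathbb E\{\mathbf u_i\mathbf u_i^H\}\big)=\rho_i\operatorname{rank}\mathbf Q. \tag{3}
$$

By the strong law of large numbers, almost surely (a.s.),

$$
\|\mathbf h_k\|^2/M\to1,\qquad \|\mathbf w_k\|^2/M\to1 . \tag{4}
$$

We also use the Cauchy–Schwarz inequality, Jensen's inequality and Fatou's lemma.

## III. Achievable Rate and Power Scaling

### A. The Cost of Multiuser Interference

Write $X=\|\mathbf u_k\|^2$ and $\rho=\max_i\rho_i$. We compare $R_k$ with the interference-free rate $\mathbb E\log_2(1+X)$.

**Proposition 1.** *For all $M$, $K$ and $p_{\rm u}$, and for each of MRC, ZF and MMSE,*

$$
0\le \mathbb E\log_2(1+X)-R_k\le\log_2\big(1+(K-1)\rho\big). \tag{5}
$$

*Proof:* By Cauchy–Schwarz, $\gamma\le X$ for every $\mathbf a$. This gives the left inequality.

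Let $\mathbf Q$ be the orthogonal projection onto the span of $\mathbf u_k$. Substituting the receivers into (2) gives

$$
\begin{aligned}
\text{MRC:}\quad &\gamma=\frac{X}{1+L}, &&\text{where } L=\sum_{i\ne k}\|\mathbf Q\mathbf u_i\|^2,\\
\text{ZF:}\quad &\gamma=X-L, &&\text{where } L=\|\mathbf P\mathbf u_k\|^2 .
\end{aligned} \tag{6}
$$

For MRC, the leakage $L$ comes from $K-1$ vectors projected onto at most one dimension. For ZF, it comes from one vector projected onto at most $K-1$ dimensions. Each projection is independent of the vector it acts on, so (3) gives $\mathbb EL\le(K-1)\rho$ in both cases. In both cases we also have

$$
1+X\le(1+\gamma)(1+L),
$$

since the right side equals $1+X+L$ for MRC and $1+X+\gamma L$ for ZF. Take logarithms and expectations, and use $\mathbb E\log_2(1+L)\le\log_2(1+\mathbb EL)$. This proves the right inequality for MRC and ZF.

Finally, $\gamma/(1+\gamma)=|\mathbf a^H\mathbf u_k|^2/(\mathbf a^H\mathbf C\mathbf a)$. By Cauchy–Schwarz for $\mathbf C^{1/2}\mathbf a$ and $\mathbf C^{-1/2}\mathbf u_k$, this is largest at $\mathbf a=\mathbf C^{-1}\mathbf u_k$. Hence MMSE does at least as well as MRC. ∎

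**Corollary 1.** *Suppose that $(K-1)\rho\to0$, $M\rho_k\to s<\infty$ and $X\to s$ a.s., as $M\to\infty$. Then $R_k\to\log_2(1+s)$ for all three receivers.*

*Proof:* By (5), we may replace $R_k$ by $\mathbb E\log_2(1+X)$. Its lower limit is at least $\log_2(1+s)$ by Fatou's lemma. Its upper limit is at most $\log_2(1+s)$ by Jensen's inequality, since $\mathbb EX=M\rho_k$. ∎

The two scaling laws now follow by substitution.

### B. Perfect Channel State Information

**Proposition 2** ([1, Prop. 1])**.** *Fix $K$ and $E_{\rm u}>0$, and let $p_{\rm u}=E_{\rm u}/M$. With perfect CSI, each of MRC, ZF and MMSE satisfies*

$$
R_k\to\log_2(1+\beta_kE_{\rm u}),\qquad M\to\infty .
$$

*Proof:* Here $M\rho_i=\beta_iE_{\rm u}$ for every $i$, so $\rho\to0$. By (4), $X=\beta_kE_{\rm u}\|\mathbf h_k\|^2/M\to\beta_kE_{\rm u}$ a.s. Apply Corollary 1. ∎

*Remark 1:* The appeal to the law of large numbers cannot be avoided, because Proposition 2 implies its weak form. Take $K=1$, $Y=\|\mathbf h_1\|^2/M$ and $f(y)=\log_2(1+\beta_1E_{\rm u}y)$. The function $d(y)=f(1)+f'(1)(y-1)-f(y)$ is nonnegative, and it is bounded away from zero outside any neighborhood of $1$. Proposition 2 says that $\mathbb E\,d(Y)\to0$, which forces $Y\to1$ in probability.

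### C. Imperfect Channel State Information

**Proposition 3** ([1, Prop. 5])**.** *Fix $K$, $\tau\geq K$ and $E_{\rm u}>0$, and let $p_{\rm u}=E_{\rm u}/\sqrt M$. With the estimates (1), each of MRC, ZF and MMSE satisfies*

$$
R_k\to\log_2(1+\tau\beta_k^2E_{\rm u}^2),\qquad M\to\infty .
$$

*Proof:* By (1),

$$
M\rho_i=\frac{M\tau p_{\rm u}^2\beta_i^2}{(1+p_{\rm p}\beta_i)\big(1+p_{\rm u}\sum_je_j\big)},\qquad
X=\frac{M\rho_k}{1+p_{\rm p}\beta_k}\cdot\frac{\|\mathbf w_k+\sqrt{p_{\rm p}\beta_k}\,\mathbf h_k\|^2}{M}. \tag{7}
$$

Since $p_{\rm u},p_{\rm p}\to0$ and $e_j\le\beta_j$, we get $M\rho_i\to\tau\beta_i^2E_{\rm u}^2$ for every $i$, so $\rho\to0$. The last fraction in (7) tends to $1$ a.s., by (4) and the triangle inequality. Apply Corollary 1. ∎

This completes the proof of the main result of [1].

*Remark 2:* Neither exponent can be increased. Every linear receiver has $R_k\le\log_2(1+M\rho_k)$, by $\gamma\le X$ and Jensen's inequality. Moreover, $M\rho_k$ equals $Mp_{\rm u}\beta_k$ with perfect CSI and is at most $M\tau p_{\rm u}^2\beta_k^2$ with imperfect CSI. Any faster decay of $p_{\rm u}$ therefore sends $R_k$ to zero.

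*Remark 3:* The number of users need not be fixed. Suppose that $\beta_i\le B$ for all $i$, and fix $k$.

- With perfect CSI, $\rho\le BE_{\rm u}/M$. Hence Proposition 2 holds whenever $K=o(M)$.
- With imperfect CSI, let $K\le\tau=o(M)$ and $p_{\rm u}=E_{\rm u}/\sqrt{\tau M}$. Then $\rho\le B^2E_{\rm u}^2/M$ and $Kp_{\rm u}\le p_{\rm p}\to0$. Hence (7) and Corollary 1 give $R_k\to\log_2(1+\beta_k^2E_{\rm u}^2)$.

### D. Closed-Form Bounds in Rayleigh Fading

The identities (6) also give the finite-$M$ bounds of [1, Props. 2, 3, 6 and 7], which the proofs above did not need.

**Proposition 4.** *Let the fading coefficients be $\mathcal{CN}(0,1)$. With either kind of CSI,*

$$
R_k^{\rm mrc}\ge\log_2\left(1+\frac{(M-1)\rho_k}{1+\sum_{i\ne k}\rho_i}\right)\qquad (M\ge2),
$$

$$
R_k^{\rm zf}\ge\log_2\big(1+(M-K)\rho_k\big)\qquad (M\ge K+1).
$$

*The MMSE rate satisfies both bounds.*

*Proof:* See the Appendix. ∎

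Table I lists these bounds in the original parameters. It follows from the definition of $\rho_i$ and the identity $1+\sum_{i\ne k}\rho_i=\omega\big(1/p_{\rm u}+e_k+\sum_{i\ne k}\beta_i\big)$.

**Table I.** Values of $S$ in the bound $R_k\ge\log_2(1+S)$.

| | Perfect CSI | Imperfect CSI |
|---|---|---|
| MRC | $\dfrac{(M-1)p_{\rm u}\beta_k}{1+p_{\rm u}\sum_{i\ne k}\beta_i}$ | $\dfrac{(M-1)\tau p_{\rm u}^2\beta_k^2}{1+(\tau+1)p_{\rm u}\beta_k+p_{\rm u}(1+\tau p_{\rm u}\beta_k)\sum_{i\ne k}\beta_i}$ |
| ZF | $(M-K)p_{\rm u}\beta_k$ | $\dfrac{(M-K)\tau p_{\rm u}^2\beta_k^2}{(1+\tau p_{\rm u}\beta_k)\Big(1+\sum_{i}\frac{p_{\rm u}\beta_i}{1+\tau p_{\rm u}\beta_i}\Big)}$ |

## IV. Conclusion

The two power-scaling laws have one cause. Each keeps the effective signal-to-noise ratio per antenna at order $1/M$. This ratio is proportional to $p_{\rm u}$ when the channel is known, and asymptotically proportional to $p_{\rm u}^2$ when it is estimated. The desired signal collects it over $M$ dimensions, while the leakage collects it over at most $K-1$. The leakage therefore vanishes, and all three receivers attain the single-user limit.

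## Appendix: Proof of Proposition 4

Now $\mathbf u_i\sim\mathcal{CN}(\mathbf 0,\rho_i\mathbf I)$. Let $\boldsymbol\Pi$ be an orthogonal projection of rank $n\ge2$ that is independent of $\mathbf u_k$. Then $\|\boldsymbol\Pi\mathbf u_k\|^2/\rho_k$ is a sum of $n$ independent unit exponential variables, so

$$
\mathbb E\,\|\boldsymbol\Pi\mathbf u_k\|^{-2}=\frac1{\rho_k}\int_0^\infty\frac{x^{n-2}e^{-x}}{(n-1)!}\,dx=\frac1{(n-1)\rho_k}. \tag{8}
$$

For MRC we argue as in [1]. By (3), $\mathbb E\{L\mid\mathbf u_k\}=\sum_{i\ne k}\rho_i$ a.s. Then (6) and (8), with $\boldsymbol\Pi=\mathbf I$, give

$$
\mathbb E\{1/\gamma\}=\frac{1+\sum_{i\ne k}\rho_i}{(M-1)\rho_k}.
$$

For ZF we use the classical dimension count [8], [9]. We have $\gamma=\|(\mathbf I-\mathbf P)\mathbf u_k\|^2$, and $\mathbf I-\mathbf P$ has rank $M-K+1$ a.s. Hence (8) gives $\mathbb E\{1/\gamma\}=1/((M-K)\rho_k)$.

In both cases, the convexity of $t\mapsto\log_2(1+1/t)$ yields $R_k\ge\log_2(1+1/\mathbb E\{1/\gamma\})$. The MMSE claim holds because that receiver maximizes $\gamma$, as shown in the proof of Proposition 1. ∎
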